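# Contraction of Φ-Mutual Information along the Langevin Dynamics and Algorithms without Log-Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Mitra and Wibisono proved that the Φ-mutual information between iterates of the Langevin dynamics, the Unadjusted Langevin Algorithm (ULA) and the Proximal Sampler decays exponentially. They assume that the target is strongly log-concave and that some iterate satisfies a Φ-Sobolev inequality, and they ask whether isoperimetry of the target is enough. We show that it is. Under a log-Sobolev inequality, all three chains (ULA with a small step size) satisfy strong data processing inequalities along every trajectory started at finite Rényi divergence from the target. For the Langevin dynamics, the rate and the dependence on the initial law are optimal. Under a Poincaré inequality, strong data processing can fail at all times. We prove that, from a start comparable to the target, the Φ-mutual information along the Langevin dynamics and the Proximal Sampler still decays exponentially once it is finite, for every convex Φ. For the Langevin dynamics, the Poincaré inequality is also necessary.

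## 1 Introduction

One long run of a Markov chain produces many samples from a target $\nu\propto e^{-f}$ on $\mathbb R^d$. These can stand in for independent draws only if distant iterates are nearly independent. Mixing bounds concern the law of a single iterate, so they do not settle this.

Liang, Mitra and Wibisono [LMW25] measure the dependence by the Φ-mutual information $\mathsf{MI}_\Phi$. Their main theorem concerns the Langevin dynamics $X_t\sim\rho_t$. If $\nu$ is $\alpha$-strongly log-concave and $\rho_s$ satisfies a Φ-Sobolev inequality with constant $\alpha_s$, it gives
$$
\mathsf{MI}_\Phi(X_0;X_t)\le e^{-2\alpha(t-s)}\max\{1,\alpha/\alpha_s\}\,\mathsf{MI}_\Phi(X_0;X_s).\tag{1}
$$
They prove analogues for ULA and the Proximal Sampler. Strong log-concavity is what carries the Φ-Sobolev inequality from $\rho_s$ to later iterates. They leave open whether an isoperimetric assumption on $\nu$ would suffice, even for a specific Φ.

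**Contributions.** We answer this question at two levels.

- *Log-Sobolev targets.* We prove (1) with a prefactor governed by the Rényi divergence of $\rho_s$ from $\nu$, assuming no functional inequality for $\rho_s$ (Theorem 1). We do the same for ULA (Theorem 2) and the Proximal Sampler (Theorem 3). Proposition 1 shows that the rate, the prefactor and the growth required of Φ cannot be improved.
- *Poincaré targets.* We prove exponential decay for every convex Φ, together with a converse (Theorem 4). This includes the Hellinger mutual information, for which strong data processing fails even with a Gaussian target.

Appendix A discusses related work.

### 1.1 Strong Data Processing Inequalities and Beyond

The proof of (1) needs a strong data processing inequality (SDPI) along the actual trajectory of the chain. We transfer one from the stationary trajectory. Hypercontractivity bounds the cost of moving onto that trajectory, and reverse hypercontractivity bounds the cost of moving back.

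A Poincaré inequality gives no SDPI in KL divergence. In that case we study the joint density of $(X_0,X_t)$ directly, and show that a spectral gap shrinks all of its tails at once.

## 2 Preliminaries

We assume $f\in C^2$, and call $\nu$ *$L$-smooth* if $\|\nabla^2f\|_{\rm op}\le L$. The letters $C,c$ denote positive universal constants, and subscripts indicate any dependence. For $h\ge0$ we use $\|h\|_p=(\int h^p)^{1/p}$ also when $p<1$, with the geometric mean at $p=0$.

### 2.1 Φ-Divergence and Φ-Mutual Information

Let $\Phi:[0,\infty)\to\mathbb R$ be continuous and convex with $\Phi(1)=0$. Set $\mathsf D_\Phi(\mu\|\rho)=\int\Phi(d\mu/d\rho)\,d\rho$ if $\mu\ll\rho$, and $+\infty$ otherwise. Subtracting a supporting line at $1$ gives a function $\bar\Phi\ge0$ with the same divergence. For the KL divergence this function is $\varphi(x)=x\log x-x+1$.

The Φ-mutual information is $\mathsf{MI}_\Phi(X;Y)=\mathbb E\,\mathsf D_\Phi(\mathrm{law}(Y|X)\,\|\,\mathrm{law}(Y))$. In the KL case we write $\mathsf{MI}$. The contraction coefficient of a Markov kernel $P$ at $\rho$ is
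$$
\varepsilon_\Phi(P,\rho)=\sup_{0<\mathsf D_\Phi(\mu\|\rho)<\infty}\frac{\mathsf D_\Phi(\mu P\|\rho P)}{\mathsf D_\Phi(\mu\|\rho)}\le1 .
$$
For a chain with $t$-step kernel $P_t$, the definitions give
$$
\varepsilon_\Phi(PQ,\rho)\le\varepsilon_\Phi(P,\rho)\,\varepsilon_\Phi(Q,\rho P),\qquad 
\mathsf{MI}_\Phi(X_0;X_t)\le\varepsilon_\Phi(P_{t-s},\rho_s)\,\mathsf{MI}_\Phi(X_0;X_s).\tag{2}
$$

**Definition 1.** Φ is *regular* if $\Phi''(1)$ exists and is positive, and there is $A<\infty$ such that for all $2\le x\le y$,
$$
\text{(i)}\ \ \bar\Phi(2x)\le A\,\bar\Phi(x),\qquad\qquad \text{(ii)}\ \ \frac{\bar\Phi(x)}{x\log x}\le A\,\frac{\bar\Phi(y)}{y\log y}.
$$

Examples are $x\log x$, $(x-1)^2$, and $x^p-1$ for every $p>1$.

The Φ-Sobolev theory of Chafaï [Cha04], on which (1) rests, assumes that $1/\Phi''$ is positive and concave. Every such Φ is regular. Indeed, $\Phi''$ is then nonincreasing, which gives (i) and $\bar\Phi(x)\asymp x\bar\Phi'(x)$ on $[2,\infty)$. Also $x\Phi''(x)$ is nondecreasing, so $\bar\Phi'(x)/\log x$ is nondecreasing, which gives (ii).

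### 2.2 Isoperimetric Inequalities and Rényi Divergence

Write $\mathrm{Ent}_\nu(w)=\int w\log w\,d\nu-(\int w\,d\nu)\log\int w\,d\nu$. The measure $\nu$ satisfies a *log-Sobolev inequality* (LSI) with constant $\alpha$ if $2\alpha\,\mathrm{Ent}_\nu(w)\le\int|\nabla w|^2/w\,d\nu$ for all smooth $w>0$. It satisfies a *Poincaré inequality* with constant $\lambda$ if $\lambda\,\mathrm{Var}_\nu(w)\le\int|\nabla w|^2d\nu$ for all smooth $w$. Strong log-concavity implies an LSI, which implies a Poincaré inequality, with the same constant.

For $\rho=h\nu$, the Rényi divergence $\mathsf R_p(\rho\|\nu)=\frac p{p-1}\log\|h\|_p$ is nondecreasing in $p>1$. Define
$$
K(\rho\|\nu)=\inf_{1<p\le2}\Big\{\frac1{p-1}+\mathsf R_p(\rho\|\nu)\Big\}\ \le\ 1+\mathsf R_2(\rho\|\nu).
$$
If $\nu$ is $L$-smooth, then $K$ is finite for every nondegenerate Gaussian and every finite mixture of them.

### 2.3 Langevin Dynamics, Unadjusted Langevin Algorithm, and the Proximal Sampler

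The Langevin dynamics is $dX_t=-\nabla f(X_t)\,dt+\sqrt2\,dW_t$. With step size $\eta$, ULA is $X_{k+1}=X_k-\eta\nabla f(X_k)+\sqrt{2\eta}\,\xi_k$, where the $\xi_k$ are independent standard Gaussians. The Proximal Sampler draws $Y_k\sim\mathcal N(X_k,\eta I)$, and then draws $X_{k+1}$ exactly from the density proportional to $\exp(-f(x)-|x-Y_k|^2/2\eta)$.

## 3 Convergence of Φ-Mutual Information along Langevin Dynamics

**Theorem 1.** Let $\nu$ satisfy an LSI with constant $\alpha$, and let Φ be regular. For every $\rho$ and $t\ge0$, the Langevin kernel satisfies
$$
\varepsilon_\Phi(P_t,\rho)\le C_\Phi\,K(\rho\|\nu)\,e^{-2\alpha t}.
$$
Consequently, for $t\ge s$,
$$
\mathsf{MI}_\Phi(X_0;X_t)\le C_\Phi\,K(\rho_s\|\nu)\,e^{-2\alpha(t-s)}\,\mathsf{MI}_\Phi(X_0;X_s).
$$

No convexity of $f$ or bound on its Hessian is needed. The initial law adds only $\frac1{2\alpha}\log K$ to the time needed for approximate independence. When the hypotheses of (1) hold, its prefactor is dimension-free and can be smaller than ours. Part (c) below shows that no prefactor of that kind can bound the contraction coefficient under an LSI alone.

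**Proposition 1.** Let $P_t$ be the Langevin kernel, and let Φ be strictly convex.

(a) For $\nu=\mathcal N(0,1)$, there are laws $\rho$ with $K(\rho\|\nu)$ finite and arbitrarily large such that $\varepsilon_{\mathsf{KL}}(P_t,\rho)\ge c\min\{1,K(\rho\|\nu)e^{-2t}\}$ for all $t$.

(b) Let $\nu=\mathcal N(0,1)$. If $\sup_te^{2t}\varepsilon_\Phi(P_t,\nu)<\infty$, then Φ satisfies (ii) of Definition 1. If $\Phi(x)/x$ is bounded on $[1,\infty)$, as for the Hellinger divergence, then $\varepsilon_\Phi(P_t,\nu)=1$ for all $t$.

(c) Some $\nu$ on $\mathbb R^2$ satisfies an LSI and has $\sup_{R>0}\varepsilon_\Phi(P_t,\mathcal N(Re_1,I))=1$ for all $t$.

(d) The measure $\nu\propto e^{-\sqrt{1+x^2}}$ satisfies a Poincaré inequality and has $\varepsilon_{\mathsf{KL}}(P_t,\nu)=1$ for all $t$.

Theorem 1 is proved in Appendix C, and Proposition 1 in Appendix G.

### 3.1 Proof Sketch of Theorem 1

We first reduce to the KL divergence.

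**Lemma 1.** If Φ is regular, then $\varepsilon_\Phi(P,\rho)\le C_\Phi\,\varepsilon_{\mathsf{KL}}(P,\rho)$ for every $P$ and $\rho$.

The next definition isolates what we need from the dynamics.

**Definition 2.** Let $P_{s,t}$, for $s\le t$ in an interval starting at $0$, be Markov kernels with $P_{s,t}P_{t,u}=P_{s,u}$. Let $\nu_t=\nu_0P_{0,t}$, and let $S_{s,t}h$ be the density of $(h\nu_s)P_{s,t}$ with respect to $\nu_t$. This is a *hypercontractive flow* if, for $h\ge0$ and $q-1=(p-1)e^{t-s}$,
$$
\|S_{s,t}h\|_{L^q(\nu_t)}\le\|h\|_{L^p(\nu_s)}\quad(p>1),\qquad 
\|S_{s,t}h\|_{L^q(\nu_t)}\ge\|h\|_{L^p(\nu_s)}\quad(p<1).\tag{3}
$$

**Lemma 2.** In a hypercontractive flow, $\varepsilon_{\mathsf{KL}}(P_{0,t},\rho)\le6000\,K(\rho\|\nu_0)\,e^{-t}$ for every $\rho$.

Both lemmas are proved in Appendix B. Under an LSI, the Langevin semigroup is a hypercontractive flow in the time variable $2\alpha t$.

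## 4 Convergence of Φ-Mutual Information along ULA

**Theorem 2.** Let $\nu$ be $L$-smooth and satisfy an LSI with constant $\alpha$, and let Φ be regular. For each $\delta\in(0,1)$ there is $c_\delta>0$ such that, if $\eta\le c_\delta\,\alpha/(L^2d)$, the ULA kernel $P$ satisfies
$$
\varepsilon_\Phi(P^k,\rho)\le C_{\Phi,\delta}\,\big(1+\mathsf R_2(\rho\|\nu)\big)\,e^{-(2-\delta)\alpha\eta k}
$$
for all $\rho$ and $k$. Consequently, for $k\ge\ell$,
$$
\mathsf{MI}_\Phi(X_0;X_k)\le C_{\Phi,\delta}\,\big(1+\mathsf R_2(\rho_\ell\|\nu)\big)\,e^{-(2-\delta)\alpha\eta(k-\ell)}\,\mathsf{MI}_\Phi(X_0;X_\ell).
$$

The bound has no bias term, and its rate approaches the optimal continuous-time rate. The step size is smaller than the $1/L$ allowed in [LMW25]. It has the order used in the LSI mixing analysis of [VW19] at constant accuracy.

The theorem also gives convergence to the biased limit. In [VW19] this is derived from an LSI assumed for the biased limit itself.

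**Corollary 1.** Under the assumptions of Theorem 2, ULA has a unique invariant law $\nu^\eta$, and $\mathsf R_2(\nu^\eta\|\nu)\le2$. For every $\mu$,
$$
\mathsf D_\Phi(\mu P^k\|\nu^\eta)\le3C_{\Phi,\delta}\,e^{-(2-\delta)\alpha\eta k}\,\mathsf D_\Phi(\mu\|\nu^\eta).
$$

### 4.1 Proof Sketch of Theorem 2

Over a block of duration about $\tau/\alpha$, Girsanov's theorem shows that ULA is close to the Langevin semigroup as an operator from $L^{1+\sigma}(\nu)$ to $L^4(\nu)$, with $\sigma\asymp e^{-2\tau}$. The difference contributes $O(\sigma)$ to the contraction coefficient, so each block contracts by $Ce^{-2\tau}$. We then take $\tau$ large. The full proof is in Appendix D.

## 5 Convergence of Φ-Mutual Information along Proximal Sampler

**Theorem 3.** Let $\nu$ satisfy an LSI with constant $\alpha$, and let Φ be regular. For every $\eta>0$, the Proximal Sampler satisfies $\varepsilon_\Phi(P^k,\rho)\le C_\Phi K(\rho\|\nu)(1+\alpha\eta)^{-2k}$. Consequently, for $k\ge\ell$,
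$$
\mathsf{MI}_\Phi(X_0;X_k)\le\frac{C_\Phi\,K(\rho_\ell\|\nu)}{(1+\alpha\eta)^{2(k-\ell)}}\,\mathsf{MI}_\Phi(X_0;X_\ell).
$$

This is the exact rate for Gaussian targets computed in [LMW25]. The rate in their general theorem involves $\min\{\alpha,\alpha_\ell\}$, where $\alpha_\ell$ is the Φ-Sobolev constant of $\rho_\ell$. Here it does not depend on the initial law.

### 5.1 Proof Sketch of Theorem 3

The forward step is a heat flow, and the backward step is its time reversal. Each is a hypercontractive flow of length $\log(1+\alpha\eta)$, so Lemma 2 applies to their concatenation. The full proof is in Appendix E.

## 6 Convergence of Φ-Mutual Information under a Poincaré Inequality

By Proposition 1(b) and (d), the next theorem cannot be obtained from SDPIs. Here Φ need not be regular.

**Theorem 4.** Let $\nu$ satisfy a Poincaré inequality with constant $\lambda$. Consider the Langevin dynamics with $\Lambda=\lambda$ and $s_*=1/\Lambda$, or the Proximal Sampler with $\Lambda=\log(1+\lambda\eta)$ and $s_*=\lceil1/\Lambda\rceil$.

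(a) Suppose $d\rho_0/d\nu$ is bounded above and away from zero. If $\mathsf{MI}_\Phi(X_0;X_s)<\infty$ for some $s>0$, then
$$
\limsup_{t\to\infty}\frac1t\log\mathsf{MI}_\Phi(X_0;X_t)\le-\Lambda.\tag{4}
$$

(b) Let $I$ be the value of $\mathsf{MI}(X_0;X_{s_*})$ for the stationary chain. Suppose only that $\rho_0\le M\nu$ and $I<\infty$. Then (4) holds for $\mathsf{MI}$. Moreover, for $\epsilon\in(0,1)$,
$$
\mathsf{MI}(X_0;X_t)\le\epsilon\qquad\text{whenever}\qquad t\ge Cs_*\big(1+I+\log(M/\epsilon)\big).
$$

Conversely, let $\nu$ be any target and suppose $\Phi''(1)>0$. If the stationary Langevin dynamics has $\mathsf{MI}_\Phi(X_0;X_t)=O(e^{-\gamma t})$ for some $\gamma>0$, then $\nu$ satisfies a Poincaré inequality with constant $\gamma/2$.

Thus, for the stationary Langevin dynamics with $\Phi''(1)>0$ and eventually finite $\mathsf{MI}_\Phi$, exponential decay is equivalent to a Poincaré inequality. The decay exponent lies between the spectral gap and twice the spectral gap.

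For the Langevin dynamics with $L$-smooth $\nu$, one has $I\le2Ld/\lambda$. This follows by averaging the bound $\mathsf{KL}(\delta_xP_t\|\delta_yP_t)\le L|x-y|^2/(2-2e^{-2Lt})$ (see [AC24]) over independent $x,y\sim\nu$, and using $\lambda\le L$.

### 6.1 Proof Sketch of Theorem 4

The key estimate holds on any state space and needs no reversibility. Let $\Pi$ denote integration against $\nu$, and let $\iint$ denote integration against $\nu\otimes\nu$.

**Lemma 3.** Let $P$ be a $\nu$-invariant Markov kernel with $\|P-\Pi\|_{L^2\to L^2}\le r$, and suppose $P$ has a density with respect to $\nu$. Let $p_n$ be the density of $P^n$, and set $\bar p_n=p_n-1$ and $\Delta(u)=\iint(\bar p_1-u)_+$. Choose $u_0\ge1$ and $\beta>0$ with $\beta\ge r+3\Delta(u_0)^{1/3}$, and put $\kappa_n=4n\beta^{n-2}$. Then for $n\ge2$ and every convex nondecreasing $\Psi:[0,\infty)\to[0,\infty)$,
$$
\iint\Psi\big(|\bar p_n|/\kappa_n\big)\le\Psi(u_0)+\iint\Psi\big(|\bar p_1|\big).
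$$

Since $\Delta(u)\to0$, we may take $\beta$ as close to $r$ as we like. Convexity then turns the scaling by $\kappa_n$ into decay of every Φ-mutual information. The proofs are in Appendix F.

## 7 Discussion

An LSI gives SDPIs along nonstationary trajectories of all three chains. A Poincaré inequality gives exponential decay of information even where SDPIs fail.

Three questions remain open here. First, we do not treat ULA under a Poincaré inequality, or with steps of order $1/L$. Second, we do not know for which Φ the lower bound on $d\rho_0/d\nu$ in Theorem 4(a) can be dropped. Third, the exponent in (4) is optimal for the standard mutual information among reversible chains (Appendix G), but we have no Langevin diffusion that attains it.

## Appendix A. Additional Related Works

Mixing in Φ-divergence is studied in [Cha04, CCSW22, MW25], where the reference measure is stationary. The link between hypercontractivity and SDPIs goes back to Ahlswede and Gács [AG76]; see also [Rag16]. Forward and reverse hypercontractivity are treated in [Gro75, Bak94, MOS13]. Kook and Vempala [KV25] proved forward hypercontractivity under simultaneous heat flow. Another way beyond convexity is to prove an LSI for every $\rho_t$, which [MRW24] do under further assumptions on the drift.

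For the KL divergence, [LMW25, Appendix I] reduces decay of information to mixing from point masses, and [BMW26] apply this to unadjusted Hamiltonian Monte Carlo. Under an LSI, that argument already gives
$$\mathsf{MI}(X_0;X_t)\le e^{-2\alpha(t-s)}\big(\mathsf{MI}(X_0;X_s)+\mathsf{KL}(\rho_s\|\nu)\big)$$
for the Langevin dynamics. It does not bound the contraction coefficient, it uses an identity special to KL, and for ULA it needs convergence to the biased limit.

In total variation, exponential decay of dependence under a spectral gap is classical [RR97, KM12]. Bradley [Bra14] surveys this, and notes that the mutual information of a general stationary Markov chain need not decay exponentially. We know of no earlier result deriving such decay from a spectral gap for general Φ.

The splitting in Lemma 3 is in the spirit of Doeblin's condition. Lemma 4(a) is the standard $K$-functional argument of real interpolation. Girsanov's theorem was used for Rényi bounds on ULA in [CELSZ22], and our increment estimate uses the decomposition of Lyons and Zheng [LZ88].

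## Appendix B. Strong Data Processing Inequalities

For $a>0$, let $H_a(u)=\min_{u=u_0+u_1}(u_0^2/2+a|u_1|)$. The minimum is attained by truncating $u$ to $[-a,a]$. Define the even convex function
$$
\psi(u)=\int_1^\infty H_a(u)\,\frac{da}{a^2}=\begin{cases}u^2/2,&|u|\le1,\\ |u|\log|u|+1/2,&|u|\ge1.\end{cases}
$$
The definition gives $\psi(bu)\le b^2\psi(u)$ for $b\ge1$, and hence $\psi(u+v)\le2\psi(u)+2\psi(v)$. Comparing second derivatives for $u\ge0$, and using $u^2/2\le\varphi(1+u)\le u^2$ on $[-1,0]$, gives
$$
\tfrac12\psi(u)\le\varphi(1+u)\le2\psi(u)\quad(u\ge-1),\qquad\varphi(1+u)\le\psi(u)\quad(u\ge0).\tag{5}
$$

**Lemma 4.** (a) Let $S$ be linear with $\|Sg\|_1\le\|g\|_1$ and $\|Sg\|_2^2\le A\|g\|_2^2$, where $A\ge1$. Then $\int\psi(Sg)\le A\int\psi(g)$.

(b) Let $Sw$ be the density of $(w\rho)P$ with respect to $\rho P$, and let $\theta\ge\varepsilon_{\mathsf{KL}}(P,\rho)$. If $v\ge0$ has mean $m\le1$ under $\rho$, then $\int\psi(Sv-m)\,d(\rho P)\le4\theta\int\psi(v)\,d\rho$.

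*Proof.* (a) Apply $S$ to the optimal splitting of $g$. This gives $\int H_a(Sg)\le A\int H_a(g)$, which we integrate in $a$.

(b) By (5), $\mathrm{Ent}(1+Sv)\le\theta\,\mathrm{Ent}(1+v)\le\theta\int\varphi(1+v)\le\theta\int\psi(v)$. On the other hand,
$$
\mathrm{Ent}(1+Sv)=(1+m)\int\varphi\Big(1+\frac{Sv-m}{1+m}\Big)\ge\frac1{2(1+m)}\int\psi(Sv-m).\qquad\square
$$

### B.1 Proof of Lemma 1

Let $w=d\mu/d\rho$ and $\theta=\varepsilon_{\mathsf{KL}}(P,\rho)$, and let $S$ be as in Lemma 4(b). Regularity gives $\bar\Phi\le C_\Phi\varphi$ on $[0,8]$ and $\varphi\le C_\Phi\bar\Phi$ everywhere. Hence
$$
\int_{Sw\le8}\bar\Phi(Sw)\le C_\Phi\int\varphi(Sw)\le C_\Phi\,\theta\int\bar\Phi(w).
$$

For the large values, fix $u\ge2$. Let $v=w\mathbf 1_{w>u}$, which has mean $m\le1$. Since $Sw\le u+Sv$, on $\{Sw>4u\}$ we have $Sv-m\ge Sw/2\ge4$. There, $\psi(Sv-m)\ge\frac13Sw\log Sw$. Also $\psi(x)\le2x\log x$ for $x\ge2$. So Lemma 4(b) gives
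$$
\int_{Sw>4u}Sw\log Sw\le24\,\theta\int_{w>u}w\log w.\tag{6}
$$
Let $\omega(x)=\sup_{2\le y\le x}\bar\Phi(y)/(y\log y)$. By regularity, $\bar\Phi(x)\asymp\omega(x)\,x\log x$ and $\omega(4x)\le C_\Phi\,\omega(x)$ on $[2,\infty)$. Integrate (6) in $u$ against the measure $\omega(2)\delta_2+d\omega$. This gives
$$
\int_{Sw>8}\omega(Sw/4)\,Sw\log Sw\le24\,\theta\int_{w>2}\omega(w)\,w\log w .
$$
Hence $\int_{Sw>8}\bar\Phi(Sw)\le C_\Phi\,\theta\int\bar\Phi(w)$. $\square$

### B.2 Proof of Lemma 2

For a bounded density $h$, we have $\log\|h\|_{1+\sigma}=\sigma\,\mathrm{Ent}(h)+o(\sigma)$. Letting $p\downarrow1$ in (3), and then removing boundedness by truncation, gives
$$
\varepsilon_{\mathsf{KL}}(P_{s,t},\nu_s)\le e^{-(t-s)}.\tag{7}
$$
The next lemma transfers (7) to other trajectories.

**Lemma 5.** Consider a hypercontractive flow and $t\ge\log9$. Let $\rho=h\nu_0$ and $\tilde\rho=\tilde h\nu_t$ be probability measures with $\|h\|_2\le e$ and $\|1/\tilde h\|_2\le D$. If $g\ge-1$ has mean zero under $\rho$, then
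$$
\int\psi\Big(\frac{S_{0,t}(hg)}{\tilde h}\Big)\,d\tilde\rho\le72\,eD\,e^{-t}\int\psi(g)\,d\rho.
$$

*Proof.* Let $t_1=\log3$. We split the time interval into three parts.

*From $0$ to $t_1$.* The map $g\mapsto S_{0,t_1}(hg)$ is a contraction from $L^1(\rho)$ to $L^1(\nu_{t_1})$. By (3) and Hölder's inequality,
$$
\|S_{0,t_1}(hg)\|_2^2\le\|hg\|_{4/3}^2\le\|h\|_2\,\|g\|_{L^2(\rho)}^2\le e\,\|g\|^2_{L^2(\rho)}.
$$
Put $v_\pm=S_{0,t_1}(hg_\pm)$. These two functions have the same mean $m\le1$. Lemma 4(a) gives $\int\psi(v_+)+\int\psi(v_-)\le e\int\psi(g)\,d\rho$.

*From $t_1$ to $t-t_1$.* Let $S=S_{t_1,t-t_1}$ and $w=(Sv_+-m)-(Sv_--m)$. By (7), Lemma 4(b) applies with $\theta=9e^{-t}$. Hence $\int\psi(w)\le72\,e\cdot e^{-t}\int\psi(g)\,d\rho$.

*From $t-t_1$ to $t$.* The map $w\mapsto S_{t-t_1,t}w/\tilde h$ is a contraction from $L^1(\nu_{t-t_1})$ to $L^1(\tilde\rho)$. By Cauchy–Schwarz and (3),
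$$
\int\Big(\frac{S_{t-t_1,t}w}{\tilde h}\Big)^2d\tilde\rho\le\|S_{t-t_1,t}w\|_4^2\,\|1/\tilde h\|_2\le D\|w\|_2^2 .
$$
Since $D\ge1$, Lemma 4(a) finishes the proof. $\square$

Now let $\rho=h\nu_0$, and suppose first that $\|h\|_2\le e$. Hölder's inequality gives, for any probability density,
$$
\|h\|_{1/2}\ge\|h\|_2^{-2},\qquad\|h\|_{1/4}\ge\|h\|_2^{-6}.\tag{8}
$$
Let $t\ge\log9$ and $\tilde h=S_{0,t}h$. The reverse inequality in (3) gives $\|\tilde h\|_{-2}\ge\|h\|_{1/2}\ge e^{-2}$, so we may take $D=e^2$.

If $\mu=(1+g)\rho$, then $\mu P_{0,t}$ has density $1+S_{0,t}(hg)/\tilde h$ with respect to $\rho P_{0,t}$. Lemma 5 and (5) therefore give
$$
\varepsilon_{\mathsf{KL}}(P_{0,t},\rho)\le288\,e^3e^{-t}\le6000\,e^{-t}.
$$
For $t<\log9$ this bound is trivial.

For general $\rho$, fix $p\in(1,2]$ with $K_p=\frac1{p-1}+\mathsf R_p(\rho\|\nu_0)<\infty$. Set $t_0=\log K_p$ and $p_0=1+1/K_p\le p$. We may assume $t\ge t_0$. By (3),
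$$
\log\|S_{0,t_0}h\|_2\le\log\|h\|_{p_0}\le\mathsf R_p(\rho\|\nu_0)/K_p\le1 .
$$
Apply the first case from time $t_0$ and use (2). This gives $\varepsilon_{\mathsf{KL}}(P_{0,t},\rho)\le6000\,K_p\,e^{-t}$. Take the infimum over $p$. $\square$

## Appendix C. Proofs for Langevin Dynamics

Gross's theorem and its reverse form [Gro75, Bak94] state the following. If $\nu$ satisfies an LSI with constant $\alpha$, $h\ge0$, and $q-1=(p-1)e^{2\alpha t}$, then $\|P_th\|_q\le\|h\|_p$ for $p>1$, and $\|P_th\|_q\ge\|h\|_p$ for $p<1$.

By reversibility, $P_th$ is the density of $(h\nu)P_t$. So the semigroup is a hypercontractive flow in the time variable $2\alpha t$. Theorem 1 follows from Lemmas 1 and 2 and (2). $\square$

We record one reformulation. By Hölder duality and its reverse form, (3) is equivalent to the following statement about the chain started from $\nu_0$. For $F,G\ge0$ and $(p-1)(r-1)=e^{-(t-s)}$,
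$$
\mathbb E\,F(X_s)G(X_t)\le\|F\|_p\|G\|_r\ \ (p,r>1),\qquad 
\mathbb E\,F(X_s)G(X_t)\ge\|F\|_p\|G\|_r\ \ (p,r<1).\tag{9}
$$
This statement is invariant under time reversal.

## Appendix D. Proofs for ULA

By Lemma 1 and (2), it suffices to bound $\varepsilon_{\mathsf{KL}}$. Let $\tau\ge3$ be a constant, chosen later in terms of $\delta$. Put
$$
N=\lceil\tau/(\alpha\eta)\rceil,\qquad T=N\eta,\qquad\sigma=12e^{-2\tau}.
$$
Since $\alpha\le L$, taking $c_\delta\le1$ ensures $\tau\le\alpha T\le\tau+1$. Fix an even integer $q\ge8$, depending only on $\tau$, whose conjugate exponent satisfies $q'(1+\sigma/2)\le1+\sigma$.

### D.1 Comparison with the Langevin Dynamics

Let $X$ be the stationary Langevin dynamics on $[0,T]$, and write $r^-=\eta\lfloor r/\eta\rfloor$. Define
$$
\mathcal M_t=\frac1{\sqrt2}\int_0^t\big(\nabla f(X_r)-\nabla f(X_{r^-})\big)\cdot dW_r,\qquad Z=\exp\big(\mathcal M_T-\tfrac12\langle\mathcal M\rangle_T\big).
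$$
The time reversal of $X$ on $[0,u]$ solves the same equation with another Brownian motion $\hat W$. Subtracting the two integral equations gives $X_u-X_0=(W_u-\hat W_u)/\sqrt2$. By Cauchy–Schwarz, for $u\le\eta$ and $0\le4a\eta<1$,
$$\mathbb E\,e^{a|X_u-X_0|^2}\le\mathbb E\,e^{2a|W_u|^2}\le(1-4a\eta)^{-d/2}.$$
Since $\langle\mathcal M\rangle_T\le\frac{L^2}2\int_0^T|X_r-X_{r^-}|^2dr$, Jensen's inequality in $r$ yields
$$
\mathbb E\,e^{2q^2\langle\mathcal M\rangle_T}\le(1-4q^2L^2T\eta)^{-d/2}.
$$
We have $L^2T\eta d\le(\tau+1)c_\delta$. So the right side tends to $1$ as $c_\delta\to0$, uniformly in all other parameters. In particular Novikov's condition holds, and $\mathbb EZ=1$.

Cauchy–Schwarz and the exponential supermartingale give $\mathbb EZ^j\le(\mathbb E\,e^{(2j^2-j)\langle\mathcal M\rangle_T})^{1/2}$. Together with Jensen's inequality, this shows $\mathbb EZ^j\to1$ for all integers $-4\le j\le q$. Expanding $(Z-1)^q$, we can therefore choose $c_\delta$ so that
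$$
\|Z^{-1}\|_4\le2,\qquad \gamma:=\|Z-1\|_q\ \text{ satisfies }\ 2e^8\gamma^2\le\sigma.
$$

By Girsanov's theorem, weighting by $Z$ turns $X$ into the interpolated ULA started from $\nu$. So $N$ steps of ULA act on $\nu$-densities by $Uv=\mathbb E[Zv(X_0)\mid X_T]$. The Langevin dynamics acts by $Sv=\mathbb E[v(X_0)\mid X_T]$.

Apply Hölder's inequality, and then (9) with exponents $1+\sigma/2$ and $7/6$. This gives
$$
\big|\mathbb E(Z-1)v(X_0)G(X_T)\big|\le\gamma\,\|v\|_{q'(1+\sigma/2)}\|G\|_{7q'/6}\le\gamma\,\|v\|_{1+\sigma}\|G\|_{4/3}.
$$
Also $\|Sv\|_4\le\|v\|_{1+\sigma}$ by (3). Therefore
$$
\|(U-S)v\|_4\le\gamma\|v\|_{1+\sigma},\qquad\|Uv\|_4\le2\|v\|_{1+\sigma}.\tag{10}
$$

For a density $h$, conditional Cauchy–Schwarz gives $(S\sqrt h)^2\le Uh\cdot\mathbb E[Z^{-1}\mid X_T]$. Since $e^{2\alpha T}\ge18$, (3) and (8) give
$$
\|1/Uh\|_2\le\|Z^{-1}\|_4\,\|S\sqrt h\|_{-8}^{-2}\le2/\|h\|_{1/4}\le2\|h\|_2^6.\tag{11}
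$$

### D.2 Contraction over One Block

**Lemma 6.** There is a universal $C_0\ge24$ such that $\varepsilon_{\mathsf{KL}}(P^N,h\nu)\le C_0e^{-2\tau}$ whenever $\|h\|_2\le e$.

*Proof.* Let $\rho=h\nu$, $\tilde h=Uh$ and $\tilde\rho=\tilde h\nu$. Let $\mu=(1+g)\rho$ and $J=\int\psi(g)\,d\rho$. The density of $\mu P^N$ with respect to $\tilde\rho$ is
$$
1+S(hg)/\tilde h+Eg,\qquad\text{where}\quad Eg=(U-S)(hg)/\tilde h.
$$
By (11) and Lemma 5, $\int\psi(S(hg)/\tilde h)\,d\tilde\rho\le144\,e^7e^{-2\tau}J$. It remains to bound the error term.

The operator $E$ has norm at most $2$ from $L^1(\rho)$ to $L^1(\tilde\rho)$. Put $p=1+3\sigma$, so that $p\le2$ and $1+\sigma\le2p/(p+1)$. For any $v$, Hölder's inequality gives
$$\|hv\|_{1+\sigma}\le\|h\|_2^{1-1/p}\|v\|_{L^p(\rho)}\le e\,\|v\|_{L^p(\rho)}.$$
Combining this with (10) and (11),
$$
\|Ev\|_{L^2(\tilde\rho)}^2\le\|(U-S)(hv)\|_4^2\,\|1/\tilde h\|_2\le2e^8\gamma^2\|v\|_{L^p(\rho)}^2\le\sigma\|v\|_{L^p(\rho)}^2 .
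$$

For $a\ge1$, let $b=a^{1/(12\sigma)}$. Split $g=g_0+g_1+g_2$ according to whether $|g|\le1$, $1<|g|\le b$, or $|g|>b$. The remaining norms are with respect to $\rho$. The quantity $m=\int_{|g|>1}|g|\,d\rho$ satisfies $m\le2$ and $m\le2J$. Hence
$$
\|g_0\|_p^2\le2J,\qquad\|g_1\|_p^2\le(b^{p-1}m)^{2/p}\le4\sqrt a\,J .
$$
By the definition of $H_a$,
$$
\int H_a(Eg)\,d\tilde\rho\le\sigma(2+4\sqrt a)J+2a\int|g|\,\mathbf 1_{\{|g|^{12\sigma}>a\}}\,d\rho.
$$
Integrating against $a^{-2}da$ gives $\int\psi(Eg)\,d\tilde\rho\le10\sigma J+24\sigma J=34\sigma J$. The lemma now follows from (5) and $\psi(u+v)\le2\psi(u)+2\psi(v)$. $\square$

### D.3 Proofs of Theorem 2 and Corollary 1

Choose $\tau$ so that $\theta:=C_0e^{-2\tau}\le1/10$ and $(2\tau-\log C_0)/(\tau+1)\ge2-\delta$. For a density $h$, interpolation gives $\|h\|_{1+\sigma}\le\|h\|_2^{2\sigma}$. Since $2\sigma\le\theta$, (10) implies
$$
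\log\|Uh\|_2\le\log2+\theta\log\|h\|_2.\tag{12}
$$
Let $\rho=h\nu$ and $R=\mathsf R_2(\rho\|\nu)=2\log\|h\|_2<\infty$. Iterating (12) gives $\log\|U^jh\|_2\le0.78+\theta^jR/2$.

Let $j_0$ be the least integer with $\theta^{j_0}(1+R)\le1/4$. Then $\|U^jh\|_2\le e$ for all $j\ge j_0$. By Lemma 6 and (2),
$$
\varepsilon_{\mathsf{KL}}(P^k,\rho)\le\theta^{\lfloor k/N\rfloor-j_0}\le4\theta^{-2}(1+R)\,\theta^{k/N}\le4\theta^{-2}(1+R)\,e^{-(2-\delta)\alpha\eta k}.
$$
This proves Theorem 2.

For the corollary, consider the probability densities with $\|h\|_2\le e$. They form a convex, weakly compact subset of $L^2(\nu)$. By (10) and (12), $U$ is a bounded linear operator that preserves this set. The Markov–Kakutani theorem gives a fixed point, and hence a $P^N$-invariant law $\nu^\eta$ with $\mathsf R_2(\nu^\eta\|\nu)\le2$.

The kernel $P^N$ has a positive Lebesgue density, so it has only one invariant law. Since $\nu^\eta P$ is also $P^N$-invariant, $\nu^\eta P=\nu^\eta$. Now apply Theorem 2 with $\rho=\nu^\eta$. $\square$

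## Appendix E. Proofs for Proximal Sampler

**Forward step.** Let $\nu^r=\nu*\mathcal N(0,rI)$. It satisfies an LSI with constant $\alpha_r=\alpha/(1+\alpha r)$ [Cha04]. Let $h_r$ be the density, with respect to $\nu^r$, of another solution of the heat flow. By approximation, we may take the initial density smooth and bounded between positive constants.

The dissipation identity for simultaneous heat flows ([CCSW22]; [LMW25, Appendix H]) gives, for fixed $q$,
$$
\frac d{dr}\int h_r^q\,d\nu^r=-\frac{q(q-1)}2\int h_r^{q-2}|\nabla h_r|^2\,d\nu^r.
$$
We follow Gross's argument, as [KV25] do for $q>1$. Let $q$ vary according to $\dot q=\alpha_r(q-1)$. For $q\ne0$,
$$
\frac d{dr}\log\|h_r\|_{L^q(\nu^r)}=\frac{q-1}{q^2\int h_r^q\,d\nu^r}\Big[\alpha_r\,\mathrm{Ent}_{\nu^r}(h_r^q)-\frac{q^2}2\int h_r^{q-2}|\nabla h_r|^2\,d\nu^r\Big].
$$
The bracket is nonpositive by the LSI. So the norm decreases when $q>1$ and increases when $q<1$, and it is continuous through $q=0$. Hence the heat flow on $[0,\eta]$ is a hypercontractive flow in the time variable $\log(1+\alpha r)$.

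**Backward step.** Let $X\sim\nu$. The time reversal of $(X+W_r)_{0\le r\le\eta}$ is a Markov process. Its kernel from $r=\eta$ to $r=0$ is the backward step of the sampler. By the symmetry of (9), it is a hypercontractive flow of the same length.

**Complete sampler.** The inequalities (3) are preserved under composition. So $k$ iterations form a hypercontractive flow of length $2k\log(1+\alpha\eta)$ started from $\nu$. Theorem 3 follows from Lemmas 1 and 2 and (2). $\square$

## Appendix F. Proofs under a Poincaré Inequality

### F.1 Proof of Lemma 3

Fix $u\ge u_0$ and write $\Delta=\Delta(u)\le\Delta(u_0)$. Split $Q=P-\Pi$ as $A+B$, where $A$ and $B$ have kernels
$$
a=\min(\bar p_1,u),\qquad b=(\bar p_1-u)_+ .
$$
Here $\|\cdot\|$ is the operator norm on $L^2(\nu)$, and $\|\cdot\|_{\rm HS}$ is the $L^2(\nu\otimes\nu)$ norm of the kernel.

Every row and column of $a$ is bounded by $u$ and has $L^1$ norm at most $2$. So its squared $L^2$ norm is at most $2u$. Since $0\le b\le p_1$, the functions $B1$ and $B^*1$ take values in $[0,1]$ and have mean $\Delta$. So their squared $L^2$ norms are at most $\Delta$. Minkowski's inequality then gives
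$$
\|BA\|_{\rm HS},\ \|AB\|_{\rm HS}\le\sqrt{2u\Delta}.\tag{13}
$$

*The norm of $B$.* Let $F,G\ge0$ have unit $L^2$ norm. For $R>0$, put $F'=F\mathbf 1_{F>R}$ and $G'=G\mathbf 1_{G>R}$. Both have mean at most $1/R$. Therefore
$$
\langle F,BG\rangle\le\langle F',PG'\rangle+R\langle1,BG\rangle+R\langle F,B1\rangle\le r+R^{-2}+2R\sqrt\Delta.
$$
Taking $R=\Delta^{-1/6}$ gives $\|B\|\le\beta$; if $\Delta=0$, then $B=0$. It follows that $\|A\|\le2\beta$.

*Decomposition of $Q^n$.* Write $Q^n=AQ^{n-2}A+BQ^{n-1}+AQ^{n-2}B$, and telescope the last two terms. This gives
$$
Q^n=AQ^{n-2}A+B^n+V,\qquad V=\sum_{i=1}^{n-1}B^iAQ^{n-1-i}+AB^{n-1}+\sum_{j=1}^{n-2}AQ^{n-2-j}AB^j .
$$
We bound the three parts in three different norms.

- The kernel of $AQ^{n-2}A$ is $\langle a(x,\cdot),Q^{n-2}a(\cdot,y)\rangle$. Its absolute value is at most $2u\beta^{n-2}$.
- The kernel of $B^n$ is nonnegative, with integral $\langle B^*1,B^{n-2}B1\rangle\le\beta^{n-2}\Delta$.
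- Every term of $V$ contains $BA$ or $AB$. So (13) gives $\|V\|_{\rm HS}\le3n\beta^{n-2}\sqrt{2u\Delta}$.

The kernel $v$ of $V$ satisfies $|v|\le z+v^2/(4z)$ for every $z>0$. With $z=3n\beta^{n-2}u$, the second term has integral at most $\frac32n\beta^{n-2}\Delta$. The kernel of $Q^n$ is $\bar p_n$, and $2+3n\le4n$. Adding the three bounds gives
$$
\iint\big(|\bar p_n|/\kappa_n-u\big)_+\le\Delta(u)=\iint\big(|\bar p_1|-u\big)_+\qquad\text{for all }u\ge u_0.\tag{14}
$$

Finally, convexity gives $\Psi(\max(x,u_0))=\Psi(u_0)+\int_{[u_0,\infty)}(x-u)_+\,m(du)$ for some nonnegative measure $m$. Integrating (14) against $m$ proves the lemma. $\square$

### F.2 Proof of Theorem 4

Both chains have transition densities $p_t$ with respect to $\nu$ for $t>0$, and we write $\bar p_t=p_t-1$. Both satisfy $\|P_t-\Pi\|\le e^{-\Lambda t}$. For the Proximal Sampler, this is the bound $\chi^2(\mu P\|\nu)\le(1+\lambda\eta)^{-2}\chi^2(\mu\|\nu)$ of [CCSW22].

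**Part (a).** Let $h_t=d\rho_t/d\nu$. If $1/M\le h_0\le M$, then $1/M\le h_t\le M$ for all $t$. Put $\Psi(x)=\bar\Phi(1+x)+\bar\Phi(0)\,x$. This function is convex and nondecreasing, and $\Psi(0)=0$. Moreover $\bar\Phi(1+x)\le\Psi(|x|)$ for $x\ge-1$.

The density of $(X_0,X_t)$ with respect to $\rho_0\otimes\rho_t$ is $p_t(x,y)/h_t(y)$, and
$$
\frac{p_t(x,y)}{h_t(y)}-1=\frac1{h_t(y)}\int\big(\bar p_t(x,y)-\bar p_t(x',y)\big)\,\rho_0(dx').
$$
Jensen's inequality therefore gives
$$
\mathsf{MI}_\Phi(X_0;X_t)\le M^2\iint\Psi(2M|\bar p_t|).\tag{15}
$$

Set $\Psi_1(x)=\Psi(x/2M)$. On $\{p_s\ge2M\}$ we have $1+|\bar p_s|/2M\le p_s/h_s$. Elsewhere $|\bar p_s|/2M\le1$. Hence
$$
\iint\Psi_1(|\bar p_s|)\le M^2\,\mathsf{MI}_\Phi(X_0;X_s)+\bar\Phi(2)+\bar\Phi(0)<\infty.
$$

Fix $\beta\in(e^{-\Lambda s},1)$, and apply Lemma 3 to $P_s$ with $u_0$ large enough. Once $4M^2\kappa_n\le1$, convexity gives
$$\Psi(2M|\bar p_{ns}|)\le4M^2\kappa_n\,\Psi_1(|\bar p_{ns}|/\kappa_n).$$
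So (15) yields $\mathsf{MI}_\Phi(X_0;X_{ns})=O(n\beta^n)$. Since $\mathsf{MI}_\Phi(X_0;X_t)$ is nonincreasing in $t$, letting $\beta\downarrow e^{-\Lambda s}$ proves (4).

**Part (b).** We have
$$
\mathsf{MI}(X_0;X_t)\le\int\mathsf{KL}(\delta_xP_t\|\nu)\,\rho_0(dx)\le M\iint\varphi(p_t).
$$
The last integral is the stationary mutual information, so (4) follows from part (a).

For the quantitative bound, apply Lemma 3 to $P_{s_*}$ with $r=1/e$. Since $\varphi(x)\ge x(\log x-1)$, we have $\Delta(u)\le I/(\log u-1)$ for $u>e$. So we may take $\log u_0=1+10^5(1+I)$ and $\beta=1/2$. With $\Psi=\psi$, (5) gives, whenever $\kappa_n\le1$,
$$
\iint\varphi(p_{ns_*})\le2\kappa_n\big(\psi(u_0)+2I\big)\le e^{C(1+I)}\,n\,2^{-n}.
$$
This is at most $\epsilon/M$ once $n\ge C(1+I+\log(M/\epsilon))$.

**Converse.** Since $\Phi''(1)>0$, we have $\bar\Phi(1+x)\ge c_\Phi\min(x^2,|x|)$. Hence $\iint|\bar p_t|=O(e^{-\gamma t/2})$. For bounded $g$ with mean zero,
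$$\langle g,P_tg\rangle\le\|g\|_\infty^2\iint|\bar p_t|=O(e^{-\gamma t/2}).$$
So the spectral measure of $g$ for the negative generator is supported in $[\gamma/2,\infty)$. Such $g$ are dense among the mean-zero functions in $L^2(\nu)$, which gives the Poincaré inequality. $\square$

## Appendix G. Examples

### G.1 Proof of Proposition 1

**(a)** For $a\ge1$, let $\rho=\frac12\mathcal N(-a,1)+\frac12\mathcal N(a,1)$ and $\mu=\mathcal N(a,1)$. Then $a^2/2-\log2\le K(\rho\|\nu)\le1+a^2$, and $\mathsf{KL}(\mu\|\rho)\le\log2$. The dynamics replaces $a$ by $ae^{-t}$. So the total variation distance between $\mu P_t$ and $\rho P_t$ is at least $c\min\{1,ae^{-t}\}$. Apply Pinsker's inequality.

**(b)** The function $\Theta(y)=e^{-y}\bar\Phi(e^y)$ is positive and nondecreasing for $y>0$. Let $\mu$ be $\nu$ conditioned on $(a,\infty)$, where $\nu((a,\infty))=e^{-y}$. Then
$$\mathsf D_\Phi(\mu\|\nu)=\Theta(y)+(1-e^{-y})\bar\Phi(0).$$
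For large $y$, this is at most $C_\Phi\Theta(y)$, and $a^2\ge y$.

The event $E=(ae^{-t},\infty)$ has $\mu P_t(E)\ge\frac12$ and $\nu(E)\le\frac12e^{-z}$, where $z=ye^{-2t}/2$. By Jensen's inequality, $\mathsf D_\Phi(\mu P_t\|\nu)\ge\frac12\Theta(z)$. The hypothesis thus gives $\Theta(z)/z\le C_\Phi\Theta(y)/y$ for $0<z\le y/2$. Monotonicity covers $y/2\le z\le y$, and continuity covers bounded $y$. This is condition (ii).

If $\Theta$ is bounded, use $E=(ae^{-t}/2,\infty)$ instead. As $a\to\infty$, $\mu P_t(E)\to1$ and $\nu(E)\to0$. By data processing, both $\mathsf D_\Phi(\mu\|\nu)$ and $\mathsf D_\Phi(\mu P_t\|\nu)$ tend to $\Theta(\infty)+\bar\Phi(0)$.

**(c)** Let $\nu\propto e^{-(x^2+y^2)/2}\cosh(xy/4)$. This is an equal mixture of two Gaussians whose precision matrices have eigenvalues $3/4$ and $5/4$. Their $\chi^2$-divergences are finite in both directions. A finite mixture of log-Sobolev measures with finite pairwise $\chi^2$-divergences satisfies an LSI [CCN21], so $\nu$ does.

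The drift is
$$
\big(-x+\tfrac y4\tanh\tfrac{xy}4,\ \ -y+\tfrac x4\tanh\tfrac{xy}4\big).
$$
Fix $t$ and start from $\rho=\mathcal N(Re_1,I)$. While $x>0$, the first drift is at least $-x$. So the first coordinate stays above $Re^{-t}/2$ on $[0,t]$ with probability tending to $1$ as $R\to\infty$.

On this event, for fixed $\zeta>0$, the second drift exceeds some $D_R\to\infty$ whenever $y\in[\zeta/2,\zeta]$. Crossing this interval downward in time $u$ requires a Brownian increment of size at least $(\zeta/2+D_Ru)/\sqrt2$. By uniform continuity of Brownian paths, the probability of such a crossing tends to $0$.

Let $\mu$ be $\rho$ conditioned on $\{y>0\}$. Letting $\zeta\downarrow0$ shows that $\mu P_t(y>0)\to1$. By symmetry, $\rho P_t(y>0)=\frac12$. Data processing gives
$$\liminf_{R\to\infty}\mathsf D_\Phi(\mu P_t\|\rho P_t)\ge\tfrac12\Phi(2)+\tfrac12\Phi(0)=\mathsf D_\Phi(\mu\|\rho).$$

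**(d)** The measure is log-concave, so it satisfies a Poincaré inequality. Let $\mu$ be $\nu$ conditioned on $(a,\infty)$, so that $\mathsf{KL}(\mu\|\nu)=a+O(1)$. The drift is bounded by $1$. Hence $E=(a-\sqrt a,\infty)$ has $\mu P_t(E)\to1$ as $a\to\infty$, and
$$\mathsf{KL}(\mu P_t\|\nu)\ge\mu P_t(E)\log\frac1{\nu(E)}-\log2=(1-o(1))\,a.\qquad\square$$

### G.2 The Exponent in Theorem 4

The proof of (4) uses only a transition density and the bound $\|P_t-\Pi\|\le e^{-\Lambda t}$. In that generality, the exponent cannot be improved.

On $\{2,3,\dots\}$, take $\nu_j\propto1/(j\log^3j)$, which has finite entropy. Let $P=r\,\mathrm{Id}+(1-r)\Pi$ with $r=e^{-\Lambda}$. This chain is reversible, and $p_n(j,j)\ge r^n/\nu_j$. Since $\varphi(x)\ge x$ for $x\ge e^2$, the stationary chain satisfies
$$
\infty>\mathsf{MI}(X_0;X_n)\ge r^n\sum_{j:\ \nu_j\le e^{-2}r^n}\nu_j\ge c_r\,\frac{e^{-\Lambda n}}{n^2}.
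$$

## References

- [AC24] J. Altschuler, S. Chewi. Shifted composition I: Harnack and reverse transport inequalities. *IEEE Trans. Inf. Theory*, 2024.
- [AG76] R. Ahlswede, P. Gács. Spreading of sets in product spaces and hypercontraction of the Markov operator. *Ann. Probab.* 4, 1976.
- [Bak94] D. Bakry. L'hypercontractivité et son utilisation en théorie des semigroupes. *Lecture Notes in Math.* 1581, 1994.
- [BMW26] N. Bou-Rabee, S. Mitra, A. Wibisono. Tail-sensitive KL and Rényi convergence of unadjusted Hamiltonian Monte Carlo via one-shot couplings. arXiv:2601.09019.
- [Bra14] R. C. Bradley. On mixing properties of reversible Markov chains. arXiv:1403.4895.
- [CCN21] H.-B. Chen, S. Chewi, J. Niles-Weed. Dimension-free log-Sobolev inequalities for mixture distributions. *J. Funct. Anal.* 281, 2021.
- [CCSW22] Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT*, 2022.
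- [CELSZ22] S. Chewi, M. Erdogdu, M. Li, R. Shen, M. Zhang. Analysis of Langevin Monte Carlo from Poincaré to log-Sobolev. *COLT*, 2022.
- [Cha04] D. Chafaï. Entropies, convexity, and functional inequalities. *J. Math. Kyoto Univ.* 44, 2004.
- [Gro75] L. Gross. Logarithmic Sobolev inequalities. *Amer. J. Math.* 97, 1975.
- [KM12] I. Kontoyiannis, S. Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. *Probab. Theory Related Fields* 154, 2012.
- [KV25] Y. Kook, S. Vempala. Zeroth-order logconcave sampling. arXiv:2507.18021.
- [LMW25] J. Liang, S. Mitra, A. Wibisono. Characterizing dependence of samples along the Langevin dynamics and algorithms via contraction of Φ-mutual information. *COLT*, 2025. arXiv:2402.17067.
- [LZ88] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158, 1988.
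- [MOS13] E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. *Geom. Funct. Anal.* 23, 2013.
- [MRW24] P. Monmarché, Z. Ren, S. Wang. Time-uniform log-Sobolev inequalities with applications to propagation of chaos. *Electron. J. Probab.* 29, 2024.
- [MW25] S. Mitra, A. Wibisono. Fast convergence of Φ-divergence along the unadjusted Langevin algorithm and proximal sampler. *ALT*, 2025.
- [Rag16] M. Raginsky. Strong data processing inequalities and Φ-Sobolev inequalities for discrete channels. *IEEE Trans. Inf. Theory* 62, 2016.
- [RR97] G. Roberts, J. Rosenthal. Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* 2, 1997.
- [VW19] S. Vempala, A. Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. *NeurIPS*, 2019.
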